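\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Th}{\mathcal T_h}
\newcommand{\dT}{{\partial\mathcal T_h}}
\newcommand{\Ih}{\mathcal I_h}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Convergence and Superconvergence of the Interpolatory HDG Method for General Semilinear Parabolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the interpolatory hybridizable discontinuous Galerkin (Interpolatory HDG) method of Cockburn, Singler and Zhang for parabolic PDEs with a nonlinear term $F(\nabla u,u)$. Optimal convergence of this method is known for globally Lipschitz $F$. Superconvergence is known for modified methods, when $F$ does not depend on $\nabla u$. We prove that the original method converges optimally for every locally Lipschitz $F$ and every polynomial degree $k\ge0$, on quasi-uniform meshes of Lipschitz polyhedra in 2D and 3D. For $k\ge1$, we prove that it superconverges with order $k+2$ for all smooth problems on convex domains if and only if the quadrature rule generated by its interpolation nodes is exact for polynomials of degree $k+1$. We also show that such nodes exist for every $k$, on triangles and on tetrahedra. Superconvergence for gradient-dependent nonlinearities therefore requires no additional evaluations of $F$.
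\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polyhedron. This paper concerns the semilinear problem
\begin{equation}\label{pde}
\begin{aligned}
\partial_tu-\Delta u+F(\nabla u,u)&=f&&\text{in }\Omega\times(0,T],\\
u&=0&&\text{on }\partial\Omega\times(0,T],\\
u(\cdot,0)&=u_0&&\text{in }\Omega.
\end{aligned}
\end{equation}
If the nonlinear term in a finite element method is replaced by an interpolant, all integrals involving it can be computed before the time stepping begins. This idea goes back to Douglas and Dupont \cite{DD}; see also \cite{CGMS,CLZ}. Cockburn, Singler and Zhang \cite{CSZ} combined it with the HDG method \cite{CGL}. Their main theorem gives the order $k+1$ for the solution and the flux when polynomials of degree $k$ are used and $F$ is globally Lipschitz. They left two questions open. The first is whether the global Lipschitz condition, which fails in all of their examples, can be relaxed. The second is whether the order $k+2$ can be obtained by postprocessing, as it can for the heat equation \cite{CC}. They did not observe this order in their computations.

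The closest later results are those of Chen, Cockburn, Singler and Zhang. In \cite{CCSZ1}, they recovered the order $k+2$ for $k\ge1$ by changing the method: $F$ is evaluated at the postprocessed solution and is interpolated with degree $k+1$. In \cite{CCSZ2}, they applied this device to HDG methods with other stabilizations, some of which superconverge also for $k=0$. Both papers allow locally Lipschitz nonlinearities on quasi-uniform meshes, but both are restricted to $F=F(u)$. To our knowledge, both questions have remained open for terms such as $|\nabla u|^2$ or the Burgers nonlinearity.

We answer them for the method of \cite{CSZ} itself.
\begin{enumerate}
\item The order $k+1$ holds on quasi-uniform meshes for every locally Lipschitz $F(\nabla u,u)$ and every $k\ge0$. No growth condition on $F$ and no convexity of $\Omega$ is needed (Theorem \ref{thm:opt}). The main difficulty is the case $k=0$, where the usual inverse estimate does not give the required bound on the discrete flux.
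\item For $k\ge1$, the standard postprocessing has order $k+2$ on convex domains, for general $F(\nabla u,u)$, if the interpolation nodes generate a quadrature rule of degree $k+1$ (Theorem \ref{thm:super}). Such nodes always exist (Theorem \ref{thm:nodes}).
\item For every other choice of nodes, superconvergence fails for some smooth problem and some meshes. For $k=1$ and the usual Lagrange nodes, it fails for the first example of \cite{CSZ} on all quasi-uniform meshes (Theorem \ref{thm:lower}).
\end{enumerate}

Placing nodes at quadrature points is a known way to reduce aliasing errors \cite{WV}, and such node sets have been computed numerically \cite{TWB}. For continuous elements, the role of the degree of a quadrature rule is classical \cite{Ciarlet}, and superconvergence with interpolated coefficients is studied in \cite{XC,LZ}. Maximum-norm estimates for HDG discretizations of the heat equation were recently proved by Chen, Leng and Qiu \cite{CLQ}. They assume $k\ge1$ and use different stabilizations, so we give a separate argument for $k=0$.

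Section \ref{sec:method} recalls the method, and Section \ref{sec:nodes} discusses the nodes. We state the error estimates in Section \ref{sec:analysis}. The upper bounds are proved in Section \ref{sec:proof} and the lower bounds in Section \ref{sec:lower}.

\section{Semidiscrete Interpolatory HDG Formulation}\label{sec:method}

\subsection{Notation}

Let $\Th$ belong to a shape-regular family of conforming simplicial meshes of $\Omega$. We write $h_K$ for the diameter of $K\in\Th$ and assume $h:=\max_Kh_K\le1$. The $L^2$ inner products on $K$ and $\partial K$ are $(\cdot,\cdot)_K$ and $\langle\cdot,\cdot\rangle_{\partial K}$. Their sums over $K\in\Th$ are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$, with norms $\|\cdot\|$ and $\|\cdot\|_\dT$. The norm of $W^{m,p}(D)$ is $\|\cdot\|_{m,p,D}$; we drop $p$ if $p=2$ and $D$ if $D=\Omega$. Derivatives of piecewise smooth functions are taken elementwise.

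Let $\PP^k$ be the space of polynomials of degree at most $k$, with $\PP^{-1}=\{0\}$. Let $W_h$ consist of the functions that lie in $\PP^k$ on each element, and set $\bm V_h=[W_h]^d$. Let $M_h$ consist of the functions on the faces that lie in $\PP^k$ on each face and vanish on $\partial\Omega$. We denote by $P_j$ the elementwise $L^2$ projection onto $\PP^j$, and by $P_M$ the $L^2$ projection onto $M_h$.

\subsection{The method}

Fix points $\xi_1,\dots,\xi_\ell$, $\ell=\dim\PP^k$, in the closed reference simplex $\wh K$, and assume that they are unisolvent for $\PP^k$. Let $\wh{\mathcal I}$ be the corresponding interpolation operator. Each element comes with an ordering of its vertices, and hence with an affine map from $\wh K$. Interpolation at the mapped nodes, element by element, defines an operator $\Ih$ with values in $W_h$. It acts on vectors componentwise.

Set $\bm q=-\nabla u$. The Interpolatory HDG method \cite{CSZ} determines $(\bm q_h,u_h,\wh u_h)\in\bm V_h\times W_h\times M_h$ by
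\begin{subequations}\label{hdg}
\begin{align}
(\bm q_h,\bm r)-(u_h,\nabla\cdot\bm r)+\langle\wh u_h,\bm r\cdot\bm n\rangle&=0,\label{hdga}\\
(\partial_tu_h,w)-(\bm q_h,\nabla w)+\langle\wh{\bm q}_h\cdot\bm n,w\rangle+(\Ih F(-\bm q_h,u_h),w)&=(f,w),\label{hdgb}\\
\langle\wh{\bm q}_h\cdot\bm n,\mu\rangle&=0\label{hdgc}
\end{align}
\end{subequations}
for all $(\bm r,w,\mu)\in\bm V_h\times W_h\times M_h$, where $\wh{\bm q}_h\cdot\bm n=\bm q_h\cdot\bm n+\tau(u_h-\wh u_h)$. The function $\tau$ is constant on each face of each element, and $0<\tau_0\le\tau\le\tau_1$ with $\tau_0,\tau_1$ independent of $h$. As in the analysis of \cite{CSZ}, the initial value is $u_h(0)=\Pi_Wu_0$, with $\Pi_W$ defined in \eqref{proj} below.

We use the standard postprocessing \cite{Stenberg,CGS}. On each element, $u_h^\star\in\PP^{k+1}$ is given by
\begin{equation}\label{post}
(\nabla u_h^\star,\nabla z)_K=-(\bm q_h,\nabla z)_K\quad\forall z\in\PP^{k+1},\qquad(u_h^\star,1)_K=(u_h,1)_K.
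\end{equation}
It does not enter \eqref{hdg}, and is computed only at the times of interest.

\section{Choice of the Interpolation Nodes}\label{sec:nodes}

The following condition decides whether the method superconverges:
\begin{equation}\label{Q}
\int_{\wh K}\wh{\mathcal I}p=\int_{\wh K}p\qquad\forall p\in\PP^{k+1}.\tag{Q}
\end{equation}
For $k=1$, it fails for the vertices. It holds for the three edge midpoints of a triangle. On a tetrahedron, it holds for the four points whose barycentric coordinates are the permutations of $(1-3\beta,\beta,\beta,\beta)$, $\beta=(5-\sqrt5)/20$; see \cite{HS}.

Moving the nodes only changes the nodal basis of $W_h$. The nonlinear term is still the mass matrix applied to the vector of nodal values of $F$, so the implementation in \cite{CSZ} applies as it stands.

\begin{theorem}\label{thm:nodes}
For $d\in\{2,3\}$ and every $k\ge1$, there are $\dim\PP^k$ unisolvent nodes in $\wh K$ that satisfy \eqref{Q}.
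\end{theorem}

\begin{proof}
It suffices to find a quadrature rule of degree $k+1$, with nodes in $\wh K$, whose point evaluations are linearly independent on $\PP^k$. Indeed, we can then add nodes of weight zero until the set is unisolvent. The enlarged rule takes the same value at $p$ and $\wh{\mathcal I}p$, which gives \eqref{Q}.

Let $d=2$. We use conical product rules \cite{HMS}. Write $(x,y)=(s,(1-s)t)$ with $s,t\in[0,1]$, so that $dx\,dy=(1-s)\,ds\,dt$. If $k=2n-2$, take the $n$-point Gauss rule for the weight $1-s$ and the $n$-point Gauss rule in $t$. If $k=2n-1$, take the Gauss--Radau rule for the weight $1-s$ with nodes $s_1,\dots,s_n,1$ and the $(n+1)$-point Gauss rule in $t$. In the latter case the nodes with $s=1$ collapse to the vertex $(1,0)$. Both product rules have degree at least $k+1$. For $i\le n$, the polynomial
\[
\prod_{i'\le n,\ i'\ne i}(x-s_{i'})\prod_{j'\ne j}\bigl(y-(1-x)t_{j'}\bigr)
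\]
has degree $k$, and the only node where it does not vanish is the one given by $(s_i,t_j)$. For odd $k$, the polynomial $\prod_{i\le n}(x-s_i)$ plays the same role for the vertex. This proves independence.

Let $d=3$. Nodes for $k=1$ were given above. For $k=2$, take the rule of degree three from \cite{HS}. It has relative weight $-4/5$ at the centroid and $9/20$ at the four permutations of $(\frac12,\frac16,\frac16,\frac16)$. These four points are the vertices of a tetrahedron, so their evaluations are independent on $\PP^1$. A product of two barycentric coordinates of this tetrahedron vanishes at all four, but not at the centroid. Hence the five evaluations are independent on $\PP^2$. The case $k\ge3$ is treated in Appendix \ref{app}.
\end{proof}

\section{Error Analysis}\label{sec:analysis}

We write $U=(\nabla u,u)$ and $U_h=(-\bm q_h,u_h)$, and we work under one of two hypotheses:
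\begin{itemize}
\item[(G)] $F$ is globally Lipschitz on $\mathbb R^{d+1}$.
\item[(L)] $F$ is locally Lipschitz on $\mathbb R^{d+1}$, and the meshes are quasi-uniform.
\end{itemize}
We always assume that \eqref{pde} has a solution with
\begin{equation}\label{reg1}
u\in C^1([0,T];H^{k+2}(\Omega)),\qquad
\begin{cases}F(U)\in C([0,T];H^{k+1}(\Omega))&\text{if }k\ge1,\\
u\in C([0,T];W^{2,\infty}(\Omega))&\text{if }k=0.\end{cases}
\end{equation}
In particular, $U$ is bounded. Since $\Omega$ is a Lipschitz polyhedron, there is $\gamma\in(\frac12,1]$ such that
\begin{equation}\label{ellreg}
\|Z\|_{1+\gamma}\le C\|\Delta Z\|\qquad\text{for all }Z\in H^1_0(\Omega)\text{ with }\Delta Z\in L^2(\Omega),
\end{equation}
and we may take $\gamma=1$ if $\Omega$ is convex \cite{Dauge,Grisvard}. Constants may depend on $\Omega$, $T$, $F$, $u$, $k$, $\gamma$, $\tau_0$, $\tau_1$, the reference nodes and the mesh regularity. They do not depend on $h$ or $t$.

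\subsection{Auxiliary projections}

The HDG projection $(\bm\Pi_V\bm q,\Pi_Wu)\in\bm V_h\times W_h$ of \cite{CGS} satisfies, on every element $K$ and each of its faces $e$,
\begin{equation}\label{proj}
\begin{gathered}
P_{k-1}(\bm\Pi_V\bm q-\bm q)=0,\qquad P_{k-1}(\Pi_Wu-u)=0,\\
\langle(\bm\Pi_V\bm q-\bm q)\cdot\bm n+\tau(\Pi_Wu-u),\mu\rangle_e=0\quad\forall\mu\in\PP^k(e).
\end{gathered}
\end{equation}
Under our assumptions on $\tau$, \cite[Theorem 2.1]{CGS} gives the following.

\begin{lemma}\label{lem:proj}
The projection is well defined, and for $\bm q=-\nabla u$,
\[
\|\bm\Pi_V\bm q-\bm q\|_K+\|\Pi_Wu-u\|_K\le Ch_K^{k+1}\|u\|_{k+2,K}.
\]
\end{lemma}

The projection commutes with $\partial_t$. Thus $\bm\rho:=\bm\Pi_V\bm q-\bm q$ satisfies $\|\bm\rho\|+\|\partial_t\bm\rho\|\le Ch^{k+1}$.

We also use nodal averaging \cite{KP}. Given a piecewise polynomial $w$ of degree at most $\max\{k,1\}$, let $\widetilde w\in H_0^1(\Omega)$ be the continuous piecewise polynomial obtained by averaging its values at the interior Lagrange nodes. Let $[w]$ denote the jump of $w$ on an interior face and its trace on a boundary face. Then
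\begin{equation}\label{avg}
\|w-\widetilde w\|_{0,\infty,K}\le C\sum_{\bar e\cap\bar K\ne\emptyset}\|[w]\|_{0,\infty,e}.
\end{equation}
Standard trace, inverse and approximation inequalities \cite{BS} are used without further reference.

\subsection{Main Results}

\begin{theorem}\label{thm:opt}
Let $k\ge0$, and let the nodes be any unisolvent set. Under (L), there is $h_0>0$ such that for $h\le h_0$ the method \eqref{hdg} has a unique solution on $[0,T]$, and
\begin{equation}\label{opt}
\|\bm q(t)-\bm q_h(t)\|+\|u(t)-u_h(t)\|\le Ch^{k+1},\qquad0\le t\le T.
\end{equation}
Moreover, $\|U_h(t)\|_{0,\infty}\le C$.
\end{theorem}

Under (G), the estimate \eqref{opt} holds without a restriction on $h$. This is the result of \cite{CSZ}.

To state the superconvergence result, set $\delta_hg=P_0(g-\Ih g)$ and define the piecewise constant function
\begin{equation}\label{defect}
D_h=\delta_hF(U)-\bigl(P_0F'(U)\bigr)\cdot\delta_hU,
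\end{equation}
where $F'$ is the gradient of $F$ in its $d+1$ arguments. Note that $D_h$ does not involve the discrete solution.

\begin{theorem}\label{thm:super}
Let $k\ge1$. Assume (G), or assume (L) and that $h$ is small enough. Suppose also that
\[
F\in C^2(\mathbb R^{d+1}),\qquad u\in C([0,T];H^{k+3}(\Omega)),\qquad F(U)\in C([0,T];H^{k+2}(\Omega)).
\]
Then, for any unisolvent nodes and $0\le t\le T$,
\begin{equation}\label{super}
\|\Pi_Wu(t)-u_h(t)\|+\|u(t)-u_h^\star(t)\|\le Ch^{k+1+\gamma}+C\Bigl(\int_0^t\|D_h\|^2\Bigr)^{1/2}.
\end{equation}
If \eqref{Q} holds, then $\|D_h\|\le Ch^{k+2}$, and hence
\[
\|u(t)-u_h^\star(t)\|\le Ch^{k+1+\gamma}.
\]
In particular, the order is $k+2$ if $\Omega$ is convex.
\end{theorem}

Condition \eqref{Q} cannot be dropped, even for reaction terms.

\begin{theorem}\label{thm:lower}
Let $k\ge1$, and let $F\in C^\infty(\mathbb R)$ depend only on $u$. Consider the bound
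\begin{equation}\label{lower}
\max_{0\le t\le T}\|P_0(u-u_h)(t)\|\ge c_0h^{k+1}\qquad\text{for some $c_0>0$ and all small $h$}.
\end{equation}
\begin{enumerate}
\item[(a)] Let $k=1$, with the vertices as nodes. Then \eqref{lower} holds on every quasi-uniform family of meshes, for every smooth solution such that $F''(u)\nabla u\not\equiv0$.
\item[(b)] Suppose that \eqref{Q} fails and that $F$ is not affine. Then there are smooth data on $\Omega=(0,1)^d$ with a smooth solution $u$, and a quasi-uniform family of meshes, for which \eqref{lower} holds.
\end{enumerate}
\end{theorem}

The lower bound \eqref{lower} carries over to every postprocessing that preserves element means, including \eqref{post}. Together with Theorem \ref{thm:super}, this gives a characterization.

\begin{corollary}
Let $k\ge1$. The estimate $\max_t\|u-u_h^\star\|=O(h^{k+2})$ holds for all smooth $F(\nabla u,u)$, all smooth solutions on convex polyhedra and all quasi-uniform families of meshes if and only if the nodes satisfy \eqref{Q}.
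\end{corollary}

\begin{remark}
The proofs of Theorems \ref{thm:opt} and \ref{thm:super} only use that $\Ih$ is an elementwise linear projection onto $\PP^k$ which is uniformly bounded in the maximum norm. They therefore also cover the standard HDG method, for which $\Ih=P_k$ and $D_h=0$.
\end{remark}

\section{Proof of the error estimates}\label{sec:proof}

Steps 1 and 2 recast the energy argument of \cite{CC,CSZ} in the form we need. Steps 3--5 prove Theorem \ref{thm:opt}, and Steps 6--8 prove Theorem \ref{thm:super}.

\subsection{Step 1: The error equation}

We first eliminate the flux. Let $X_h=W_h\times M_h$, with elements $\ul w=(w,\wh w)$. Define $G\ul w\in\bm V_h$ by
\begin{equation}\label{G}
(G\ul w,\bm r)_K=-(w,\nabla\cdot\bm r)_K+\langle\wh w,\bm r\cdot\bm n\rangle_{\partial K}
=(\nabla w,\bm r)_K+\langle\wh w-w,\bm r\cdot\bm n\rangle_{\partial K}
\end{equation}
for all $\bm r\in[\PP^k]^d$. Set
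\[
a_K(\ul v,\ul w)=(G\ul v,G\ul w)_K+\langle\tau(v-\wh v),w-\wh w\rangle_{\partial K},\qquad a=\sum_Ka_K,
\]
and let $\tn{\ul w}_K^2=a_K(\ul w,\ul w)$ and $\tn{\ul w}^2=a(\ul w,\ul w)$. The form $a$ is an inner product on $X_h$. Indeed, $\tn{\ul w}=0$ implies $w=\wh w$ on all faces, so $w\in H^1_0(\Omega)$ and $\nabla w=G\ul w=0$.

Equation \eqref{hdga} says that $\bm q_h=-G\ul u_h$, where $\ul u_h=(u_h,\wh u_h)$. Subtracting \eqref{hdgc} from \eqref{hdgb} then gives the equivalent formulation
\begin{equation}\label{primal}
(\partial_tu_h,w)+a(\ul u_h,\ul w)+(\Ih F(U_h),w)=(f,w)\qquad\forall\ul w\in X_h.
\end{equation}
For $v\in W_h$, let $Lv$ be the unique element of $X_h$ that has first component $v$ and is $a$-orthogonal to $\{0\}\times M_h$. There is a symmetric positive definite operator $A$ on $W_h$ such that
\begin{equation}\label{A}
a(Lv,\ul w)=a(Lv,Lw)=(Av,w)\qquad\forall\ul w\in X_h.
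\end{equation}
Taking $w=0$ in \eqref{primal} shows that $\ul u_h=Lu_h$. Thus \eqref{primal} is an ordinary differential equation for $u_h$ with a locally Lipschitz right-hand side. It has a unique maximal solution, which exists on $[0,T]$ under (G).

\begin{lemma}\label{lem:err}
Let $\ul\eps=(\eps,\wh\eps)=(\Pi_Wu-u_h,P_Mu-\wh u_h)$ and $\Pi U=(P_k\nabla u,\Pi_Wu)$. Then $\Pi U-U_h=(G\ul\eps,\eps)$, $\eps(0)=0$, and
\begin{equation}\label{err}
(\partial_t\eps,w)+a(\ul\eps,\ul w)=(\bm\rho,G\ul w)+(g_h,w)\qquad\forall\ul w\in X_h,
\end{equation}
where $g_h=P_k(\Pi_Wu_t-u_t-\mathcal N)$ and $\mathcal N=F(U)-\Ih F(U_h)$.
\end{lemma}

\begin{proof}
By \eqref{G} and \eqref{proj}, $G(\Pi_Wu,P_Mu)=P_k\nabla u$. The same equations give
\[
-(\bm\Pi_V\bm q,G\ul w)+\langle\tau(\Pi_Wu-P_Mu),w-\wh w\rangle
=-(\bm q,\nabla w)+\langle\bm q\cdot\bm n,w-\wh w\rangle=(\nabla\cdot\bm q,w).
\]
Hence $a((\Pi_Wu,P_Mu),\ul w)=(\bm\rho,G\ul w)+(f-u_t-F(U),w)$. Now add $(\Pi_Wu_t,w)$ to both sides and subtract \eqref{primal}.
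\end{proof}

\subsection{Step 2: An energy argument}

\begin{lemma}\label{lem:energy}
Let $\ul v\in C^1([0,T];X_h)$ satisfy $v(0)=0$ and \eqref{err}, with a continuous function $g$ in place of $g_h$. Then
\[
\|v(t)\|^2+\tn{\ul v(t)}^2\le Ch^{2k+2}+C\int_0^t\|g\|^2,
\]
where $C$ does not depend on $F$.
\end{lemma}

\begin{proof}
Testing with $\ul v(0)=(0,\wh v(0))$ at $t=0$ gives $\tn{\ul v(0)}\le\|\bm\rho(0)\|$. Testing with $\partial_t\ul v$ gives
\[
\|\partial_tv\|^2+\frac12\frac d{dt}\Bigl(\|G\ul v-\bm\rho\|^2+\|\sqrt\tau(v-\wh v)\|_\dT^2\Bigr)
=(g,\partial_tv)-(G\ul v-\bm\rho,\partial_t\bm\rho).
\]
The result follows from the inequalities of Young and Gronwall, Lemma \ref{lem:proj}, and the bound $\|v(t)\|^2\le T\int_0^t\|\partial_tv\|^2$.
\end{proof}

For piecewise continuous $g$, let $\|g\|_h^2=\sum_K|K|\,\|g\|_{0,\infty,K}^2$. This norm is uniformly equivalent to $\|\cdot\|$ on $W_h$, and $\|\Ih g\|\le C\|g\|_h$. By \eqref{reg1},
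\begin{equation}\label{interp}
\|U-\Ih U\|_h+\|F(U)-\Ih F(U)\|+\|U-\Pi U\|\le Ch^{k+1}.
\end{equation}
Assume (G). Then $\|g_h\|\le Ch^{k+1}+C\|U-U_h\|_h$, while
\[
\|U-U_h\|_h\le\|U-\Ih U\|_h+C\|\Ih U-U_h\|\le C\bigl(h^{k+1}+\|G\ul\eps\|+\|\eps\|\bigr).
\]
Lemma \ref{lem:energy} and Gronwall's inequality yield
\begin{equation}\label{basic}
\|\eps\|+\tn{\ul\eps}+\|U-U_h\|_h+\|g_h\|\le Ch^{k+1}\qquad\text{on }[0,T].
\end{equation}
In particular, \eqref{opt} holds under (G).

\subsection{Step 3: Truncation of the nonlinearity}

In Steps 3--5 we assume (L). For $M>\sup|U|$, let $F_M$ be the product of $F$ with a smooth, compactly supported function that equals one on the ball of radius $M$. Then $F_M$ satisfies (G), and $u$ also solves \eqref{pde} with $F_M$ in place of $F$. Until the end of Step 5, $U_h$, $\ul\eps$ and $g_h$ refer to this truncated problem. Constants that depend on $M$ are written $C_M$; all others are independent of $M$.

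It suffices to find one $M$ such that
\begin{equation}\label{goal}
\max_{0\le t\le T}\|U_h(t)\|_{0,\infty}\le M\qquad\text{for all small }h.
\end{equation}
For then the truncated discrete solution solves \eqref{hdg}, it is the only solution by Step 1, and it satisfies \eqref{basic}.

By \eqref{basic} and quasi-uniformity, $\|U-U_h\|_{0,\infty}\le C_Mh^{k+1-d/2}$. This proves \eqref{goal}, and Theorem \ref{thm:opt}, for $k\ge1$.

For $k=0$, this bound does not tend to zero. We split $\ul\eps=\ul\eps_1+\ul\eps_2$, where
\begin{equation}\label{split}
\ul\eps_2=L\eps_2,\qquad\eps_2(t)=\int_0^te^{-(t-s)A}g_h(s)\,ds.
\end{equation}
By \eqref{A} and \eqref{err},
\begin{equation}\label{eps1}
(\partial_t\eps_1,w)+a(\ul\eps_1,\ul w)=(\bm\rho,G\ul w)\quad\forall\ul w\in X_h,\qquad\eps_1(0)=0.
\end{equation}
Thus $\ul\eps_1$ does not depend on $M$. We show that the contribution of $\ul\eps_2$ to $U_h$ tends to zero uniformly and that the contribution of $\ul\eps_1$ stays bounded.

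\subsection{Step 4: A discrete regularity estimate for $k=0$}

Let $k=0$. Then $G(w,0)=0$, so $\tn{Lw}\le\tn{(w,0)}\le Ch^{-1/2}\|w\|$. Consequently
\begin{equation}\label{normA}
\|A\|\le Ch^{-1},\qquad\|Aw\|\le Ch^{-1/2}\tn{Lw}.
\end{equation}
For $\mu\in M_h$, let $\mathcal R\mu$ be the piecewise affine (Crouzeix--Raviart) function with face means $\mu$. Then $G\ul w=\nabla\mathcal R\wh w$, and $\|\mathcal R\mu\|_K$ is equivalent to $h^{1/2}\|\mu\|_{\partial K}$. Define $p\in(3,6]$ by $1/p=1/2-\gamma/3$.

The jump of $\mathcal R\mu$ has mean zero on each face. It is therefore bounded by $Ch$ times the size of $\nabla\mathcal R\mu$ on the adjacent elements. We combine \eqref{avg} with inverse inequalities, and apply the Sobolev embeddings to the averaged function. This gives
\begin{equation}\label{crsob}
\|\mathcal R\wh w\|_{0,6}\le C\|G\ul w\|,\qquad
\|\wh w\|_{0,\infty}\le\|\mathcal R\wh w\|_{0,\infty}\le C\|G\ul w\|_{0,p},
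\end{equation}
where $\|\wh w\|_{0,\infty}$ is the maximum over all faces. Since $d\le3$, it follows that
\begin{equation}\label{star}
\|(G\ul w,w)\|_{0,\infty}\le C|\ul w|_*,\qquad|\ul w|_*:=\|G\ul w\|_{0,\infty}+h^{-1}\|w-\wh w\|_\dT.
\end{equation}

\begin{lemma}\label{lem:dreg}
Let $k=0$, $v\in W_h$ and $\ul v=Lv$. Then
\[
\|\wh v\|_{0,\infty}\le C\|Av\|,\qquad|\ul v|_*\le Ch^{\gamma-3/2}\|Av\|.
\]
\end{lemma}

\begin{proof}
Put $\phi=Av$ and $z=\mathcal R\wh v$. By \eqref{crsob}, $\|v\|\le C(h^{1/2}\|v-\wh v\|_\dT+\|z\|)\le C\tn{\ul v}$. Hence \eqref{A} gives $\tn{\ul v}\le C\|\phi\|$.

Testing \eqref{A} with $(1_K,0)$ gives $\langle\tau(v-\wh v),1\rangle_{\partial K}=(\phi,1)_K$. The values of $\wh v$ on the faces of $K$ differ from each other by at most $h|G\ul v|$. Therefore $|v-\wh v|\le Ch(|G\ul v|+|\phi|)$ on $\partial K$, and
\begin{equation}\label{jump0}
\|v-\wh v\|_\dT\le Ch^{1/2}\|\phi\|.
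\end{equation}
Testing with $(0,\mu)$ now gives
\[
|(\nabla z,\nabla\mathcal R\mu)|=|\langle\tau(v-\wh v),\mu\rangle|\le C\|\phi\|\,\|\mathcal R\mu\|.
\]
So there is $\psi\in\mathcal RM_h$ with $\|\psi\|\le C\|\phi\|$ and $(\nabla z,\nabla\mathcal R\mu)=(\psi,\mathcal R\mu)$ for all $\mu\in M_h$.

Let $Z\in H_0^1(\Omega)$ solve $-\Delta Z=\psi$. We integrate by parts and use that $\mathcal R\mu-\mu$ has mean zero on each face. By \eqref{ellreg} and the trace inequality in $H^\gamma$,
\[
(P_0\nabla Z-\nabla z,\nabla\mathcal R\mu)=\langle(\nabla Z-P_0\nabla Z)\cdot\bm n,\mathcal R\mu-\mu\rangle\le Ch^\gamma\|\phi\|\,\|\nabla\mathcal R\mu\|.
\]
Since $P_0\nabla Z=\nabla\mathcal RP_MZ$, the choice $\mu=P_MZ-\wh v$ yields $\|P_0\nabla Z-\nabla z\|\le Ch^\gamma\|\phi\|$. An inverse inequality and the embedding $H^\gamma\subset L^p$ give
\[
\|G\ul v\|_{0,p}\le\|\nabla Z\|_{0,p}+Ch^{-\gamma}\|P_0\nabla Z-\nabla z\|\le C\|\phi\|.
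\]
The first claim follows from \eqref{crsob}. The second follows from \eqref{jump0} and $\|G\ul v\|_{0,\infty}\le Ch^{-3/p}\|G\ul v\|_{0,p}$, because $3/p=3/2-\gamma\ge1/2$.
\end{proof}

By the spectral theorem and \eqref{normA}, $\|Ae^{-sA}\|\le\min\{Ch^{-1},s^{-1}\}$. With \eqref{split} and \eqref{basic}, this gives $\|A\eps_2\|\le C_Mh(1+|\log h|)$. Lemma \ref{lem:dreg} then implies
\begin{equation}\label{eps2}
|\ul\eps_2|_*\le C_Mh^{\gamma-1/2}(1+|\log h|).
\end{equation}

\subsection{Step 5: A weighted estimate for $k=0$}

The next proof uses the classical technique of weighted norms \cite[Chapter 8]{BS}. Like the cutoff functions in \cite{CLQ}, our weights are constant on each element and on each face.

\begin{lemma}\label{lem:lin}
For $k=0$, the solution of \eqref{eps1} satisfies $|\ul\eps_1|_*\le C$ on $[0,T]$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:energy} gives $\tn{\ul\eps_1}\le Ch$. This bounds the second term of $|\ul\eps_1|_*$. If $d=2$, it also bounds the first term, by an inverse inequality. So let $d=3$. Since $\|G\ul\eps_1\|_{0,\infty}\le Ch^{-1}\|\wh\eps_1\|_{0,\infty}$, it suffices to show that $|\wh\eps_1|\le Ch$ on an arbitrary interior face $e_0$.

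\emph{The dual problem.} Define $\ul\Gamma\in X_h$ by
\[
a(\ul\Gamma,\ul w)=\wh w|_{e_0}\qquad\forall\ul w\in X_h.
\]
Taking $\ul w=LA^{-1}\Gamma$ and using Lemma \ref{lem:dreg} gives $\|\Gamma\|^2\le C\|\Gamma\|$. Taking $\ul w=\ul\Gamma$ gives $\tn{\ul\Gamma}^2\le Ch^{-1/2}\|\mathcal R\wh\Gamma\|_{0,6}\le Ch^{-1/2}\tn{\ul\Gamma}$. Thus
\begin{equation}\label{green}
\|\Gamma\|+h^{1/2}\tn{\ul\Gamma}\le C.
\end{equation}
Let $\ul z(s)=Le^{-sA}\Gamma$. Then
\begin{equation}\label{dual}
(z',w)+a(\ul z,\ul w)=0\quad\forall\ul w\in X_h,\qquad\int_0^\infty\tn{\ul z}^2=\tfrac12\|\Gamma\|^2\le C.
\end{equation}
Integrating $\frac d{ds}(\eps_1(s),z(t-s))$ over $(0,t)$ gives $(\eps_1(t),\Gamma)=\int_0^t(\bm\rho(t-s),G\ul z(s))\,ds$. We differentiate this identity in $t$ and take $\ul w=\ul\Gamma$ in \eqref{eps1}, to obtain
\begin{equation}\label{repr}
\wh\eps_1(t)|_{e_0}=(\bm\rho(t),G\ul\Gamma)-(\bm\rho(0),G\ul z(t))-\int_0^t(\partial_t\bm\rho(t-s),G\ul z(s))\,ds.
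\end{equation}
The integral is $O(h)$ by \eqref{dual}.

\emph{The weights.} Let $x_0$ be the barycenter of $e_0$. Let $\sigma_K$ and $\sigma_e$ be the values of $|x-x_0|+h$ at the barycenters of $K$ and $e$. Set
\[
a_\sigma=\sum_K\sigma_K^2a_K,\qquad\tn{\ul w}_\sigma^2=a_\sigma(\ul w,\ul w),\qquad\|w\|_\sigma^2=\sum_K\sigma_K^2\|w\|_K^2.
\]
Lemma \ref{lem:proj} and \eqref{reg1} give $\|\bm\rho\|_K\le Ch|K|^{1/2}$. Also $\sum_K\sigma_K^{-2}|K|\le\int_\Omega|x-x_0|^{-2}\le C$, because $d=3$. Hence $|(\bm\rho,G\ul w)|\le Ch\tn{\ul w}_\sigma$. In view of \eqref{repr}, it remains to prove
\begin{equation}\label{wgoal}
\tn{\ul\Gamma}_\sigma+\sup_{s\ge0}\tn{\ul z(s)}_\sigma\le C.
\end{equation}

Let $\ul w^\sigma\in X_h$ have the components $\sigma_K^2w$ on $K$ and $\sigma_e^2\wh w$ on $e$. On an element $K$, we have $\ul w^\sigma-\sigma_K^2\ul w=(0,(\sigma_e^2-\sigma_K^2)\wh w)$ and $|\sigma_e^2-\sigma_K^2|\le3h\sigma_K$. Moreover,
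\[
\tn{(0,\mu)}_K\le Ch^{-1/2}\|\mu\|_{\partial K},\qquad h^{1/2}\|\wh w\|_{\partial K}\le C\bigl(\|w\|_K+h^{1/2}\tn{\ul w}_K\bigr).
\]
Therefore
\begin{equation}\label{comm}
|a(\ul v,\ul w^\sigma)-a_\sigma(\ul v,\ul w)|\le C\sum_K\sigma_K\tn{\ul v}_K\bigl(\|w\|_K+h^{1/2}\tn{\ul w}_K\bigr).
\end{equation}

\emph{Bounds for $\ul\Gamma$ and $\ul z(0)$.} Since $\sigma_{e_0}=h$, we have $a(\ul\Gamma,\ul\Gamma^\sigma)=h^2\tn{\ul\Gamma}^2\le Ch$. By \eqref{comm} and \eqref{green}, $\tn{\ul\Gamma}_\sigma^2\le Ch+C\tn{\ul\Gamma}_\sigma$, so $\tn{\ul\Gamma}_\sigma\le C$.

Next, $\ul\nu=\ul\Gamma-\ul z(0)$ is the $a$-orthogonal projection of $\ul\Gamma$ onto $\{0\}\times M_h$. Thus $\tn{\ul\nu}\le\tn{\ul\Gamma}$ and
\[
a(\ul\nu,\ul\nu^\sigma)=a(\ul\Gamma,\ul\nu^\sigma)=h^2a(\ul\Gamma,\ul\nu)\le Ch.
\]
The same argument gives $\tn{\ul\nu}_\sigma\le C$. Hence $\tn{\ul z(0)}_\sigma\le C$.

\emph{Bound for $\ul z(s)$.} For $y\in W_h$, the definition of $L$ gives
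\[
a(Ly,(Ly)^\sigma)=a_\sigma(Ly,(y,0))\le Ch^{-1/2}\tn{Ly}_\sigma\|y\|_\sigma.
\]
By \eqref{comm} and $h^{1/2}\tn{Ly}\le C\|y\|$, we get $\tn{Ly}_\sigma\le C(h^{-1/2}\|y\|_\sigma+\|y\|)$. We take $y=z'=-Az$ and use \eqref{normA}:
\[
h^{1/2}\tn{\ul z'}_\sigma\le C\bigl(\|z'\|_\sigma+\tn{\ul z}\bigr).
\]
Now test \eqref{dual} with $(\ul z')^\sigma$ and apply \eqref{comm}, this time attaching the weight to the second factor:
\[
\|z'\|_\sigma^2+\frac12\frac d{ds}\tn{\ul z}_\sigma^2
\le C\tn{\ul z}\bigl(\|z'\|_\sigma+h^{1/2}\tn{\ul z'}_\sigma\bigr)
\le\|z'\|_\sigma^2+C\tn{\ul z}^2.
\]
Integration in $s$ and \eqref{dual} give \eqref{wgoal}.
\end{proof}

For $k=0$, Lemma \ref{lem:proj} and \eqref{reg1} show that $\Pi U$ is uniformly bounded. By \eqref{star}, \eqref{eps2} and Lemma \ref{lem:lin},
\[
\|U_h\|_{0,\infty}\le C_0+C_Mh^{\gamma-1/2}(1+|\log h|),
\]
with $C_0$ independent of $M$. Since $\gamma>1/2$, any $M>\max\{C_0,\sup|U|\}$ satisfies \eqref{goal}. Theorem \ref{thm:opt} is proved.

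\subsection{Step 6: Estimate of the highest-degree part of $\eps$}

From now on, we assume the hypotheses of Theorem \ref{thm:super}; in particular, $k\ge1$. By Step 3, we may suppose that $F$ is globally Lipschitz and of class $C^2$. Thus \eqref{basic} holds, and quasi-uniformity is no longer needed.

Let $X_h^-$ consist of the $\ul w\in X_h$ for which $w$ has degree at most $k-1$ on each element. We split
\[
\eps^-=P_{k-1}\eps,\qquad\eps^\perp=\eps-\eps^-,\qquad\ul\eps^-=(\eps^-,\wh\eps)\in X_h^-.
\]
By \eqref{G}, $G(\eps^\perp,0)=0$, and so $G\ul\eps^-=G\ul\eps$. The spaces $\bm V_h$ and $X_h^-$ are those of the hybridized Brezzi--Douglas--Marini (BDM) method \cite{BBF}. Estimating the $P_{k-1}$ part of an HDG error by means of the BDM projection is a known device; see, e.g., \cite{GPY}. Inequality \eqref{m1} below is standard as well; compare \cite{ES}.

\begin{lemma}\label{lem:minus}
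For $\ul v,\ul w\in X_h^-$, $\bm r\in[H^1(\Omega)]^d$ and $\bm b\in[W^{1,\infty}(\Omega)]^d$,
\begin{subequations}
\begin{align}
\|\nabla w\|_K+h_K^{-1/2}\|w-\wh w\|_{\partial K}&\le C\|G\ul w\|_K,\label{m1}\\
\|w\|_{0,6}&\le C\|G\ul w\|,\label{m2}\\
|(G\ul v,\bm r)+(v,\nabla\cdot\bm r)|&\le Ch\|G\ul v\|\,\|\bm r\|_1,\label{m3}\\
|(\bm b\cdot G\ul v,w)|&\le C\|\bm b\|_{1,\infty}\bigl(\|v\|+h\|G\ul v\|\bigr)\|G\ul w\|.\label{m4}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The BDM degrees of freedom provide $\bm s\in[\PP^k]^d$ with $\bm s\cdot\bm n=h_K^{-1}(\wh w-w)$ on $\partial K$ and $P_{k-2}\bm s=\nabla w$. By scaling, $\|\bm s\|_K$ is bounded by a constant times the left-hand side of \eqref{m1}. Inserting $\bm s$ in \eqref{G} proves \eqref{m1}.

The jumps of $w$ are differences of the traces of $w-\wh w$. So \eqref{avg} and \eqref{m1} give
\begin{equation}\label{avg2}
\sum_Kh_K^{-2}\|w-\widetilde w\|_K^2+\|\widetilde w\|_1^2\le C\|G\ul w\|^2.
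\end{equation}
Then \eqref{m2} follows from $H^1\subset L^6$ and $\|w-\widetilde w\|_{0,6,K}\le Ch_K^{-1}\|w-\widetilde w\|_K$.

Next, use \eqref{G} with $P_k\bm r$, and note that $\langle\wh v,\bm r\cdot\bm n\rangle=0$. This gives
\[
(G\ul v,\bm r)+(v,\nabla\cdot\bm r)=\langle\wh v-v,(P_k\bm r-\bm r)\cdot\bm n\rangle,
\]
and \eqref{m3} follows from \eqref{m1}. For \eqref{m4}, write $(\bm b\cdot G\ul v,w)=(G\ul v,\bm b\widetilde w)+(\bm b\cdot G\ul v,w-\widetilde w)$, and apply \eqref{m3} and \eqref{avg2}.
\end{proof}

The stabilization damps $\eps^\perp$ at a rate of order at least $h^{-1}$, which gains one power of $h$.

\begin{lemma}\label{lem:perp}
On $[0,T]$,
\[
\|\eps^\perp\|^2+\sum_Kh_K\|\eps-\wh\eps\|_{\partial K}^2\le Ch^{2k+4}.
\]
\end{lemma}

\begin{proof}
Suppose that $w\in\PP^k$ is orthogonal to $\PP^{k-1}$ on $K$ and vanishes on a face. Then $w=\lambda w_1$ with a barycentric coordinate $\lambda$ and $w_1\in\PP^{k-1}$. From $(\lambda w_1,w_1)_K=0$ we get $w=0$. By scaling, therefore, $\|\eps^\perp\|_K^2\le Ch_K\|\eps^\perp\|_{\partial K}^2$; this observation is from \cite{CGS}.

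Test \eqref{err} with $(\eps^\perp,0)$. By \eqref{m1}, a trace inequality and \eqref{basic},
\[
\frac12\frac d{dt}\|\eps^\perp\|^2+\|\sqrt\tau\eps^\perp\|_\dT^2
=(g_h,\eps^\perp)-\langle\tau(\eps^--\wh\eps),\eps^\perp\rangle\le Ch^{k+1}\|\eps^\perp\|.
\]
Hence $y=\|\eps^\perp\|^2$ satisfies $y'+c_1h^{-1}y\le Ch^{2k+3}$ for some $c_1>0$. Since $y(0)=0$, we obtain $y\le Ch^{2k+4}$. Finally, $h_K^{1/2}\|\eps-\wh\eps\|_{\partial K}\le C(\|\eps^\perp\|_K+h_K\|G\ul\eps\|_K)$ by \eqref{m1}.
\end{proof}

\subsection{Step 7: Expansion of the nonlinear term}

Write $B=F'(U)=(\bm b,c)$, where $\bm b$ contains the derivatives with respect to the gradient variables. Since $H^{k+2}(\Omega)\subset C^1(\bar\Omega)$, the function $B$ is bounded in $W^{1,\infty}(\Omega)$, uniformly in $t$.

\begin{lemma}\label{lem:main}
For all $\ul w\in X_h^-$,
\begin{equation}\label{main}
(\partial_t\eps^-,w)+(G\ul\eps^--\bm\rho,G\ul w)+(\bm b\cdot G\ul\eps^-+c\eps^-,w)+(D_h,w)=\mathcal E(\ul w),
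\end{equation}
where $|\mathcal E(\ul w)|\le Ch^{k+2}\|G\ul w\|$.
\end{lemma}

\begin{proof}
Let $E=U-U_h$, and write $F(U)-F(U_h)=B\cdot E+R$. Since $U$ is bounded and $F\in C^2$, we have $|R|\le C|E|^2$ where $|E|\le1$. Since $F$ is globally Lipschitz, we have $|R|\le C|E|$ everywhere. Thus $|R|\le C|E|^{5/3}$. By \eqref{basic} and $k\ge1$,
\begin{equation}\label{rem}
\|\Ih R\|_{0,6/5}\le C\|E\|_h^{5/3}\le Ch^{5(k+1)/3}\le Ch^{k+2}.
\end{equation}
Let $\bar B=P_0B$. Because $\Ih E=(\Ih U-\Pi U)+(G\ul\eps,\eps)$, we can write
\[
\mathcal N=\eta+\bm b\cdot G\ul\eps^-+c\eps^-+\zeta,
\]
where
\begin{align*}
\eta&=F(U)-\Ih F(U)+\bar B\cdot(\Ih U-\Pi U),\\
\zeta&=c\eps^\perp+(\bar B-B)\cdot(G\ul\eps,\eps)+\Ih\bigl((B-\bar B)\cdot E\bigr)+\Ih R.
\end{align*}
We have $\|B-\bar B\|_{0,\infty}\le Ch$. Hence \eqref{basic}, \eqref{rem} and Lemma \ref{lem:perp} give $\|\zeta\|_{0,6/5}\le Ch^{k+2}$. By \eqref{interp}, $\|\eta\|\le Ch^{k+1}$. Since $k\ge1$, we have $P_0\Pi U=P_0U$, and therefore $P_0\eta=D_h$.

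For $\ul w\in X_h^-$, \eqref{proj} gives $(\Pi_Wu_t-u_t,w)=0$. So \eqref{err} becomes \eqref{main}, with
\[
\mathcal E(\ul w)=-\langle\tau(\eps-\wh\eps),w-\wh w\rangle-(\eta,w-P_0w)-(\zeta,w).
\]
We bound the first term by Lemma \ref{lem:perp} and \eqref{m1}, the second by the Poincar\'e inequality and \eqref{m1}, and the third by H\"older's inequality and \eqref{m2}.
\end{proof}

\subsection{Step 8: Estimate of $\eps^-$ and of the postprocessed solution}

We remove $\bm\rho$ from \eqref{main} with an elliptic corrector. By \eqref{m1} and \eqref{m2}, $\|G\cdot\|$ is a norm on $X_h^-$. We can therefore define $\ul\psi(t)\in X_h^-$ by
\[
(G\ul\psi,G\ul w)=(\bm\rho,G\ul w)\qquad\forall\ul w\in X_h^-.
\]

\begin{lemma}\label{lem:psi}
On $[0,T]$, we have $\|\psi\|+\|\partial_t\psi\|\le Ch^{k+1+\gamma}$.
\end{lemma}

\begin{proof}
Let $Z\in H^1_0(\Omega)$ solve $-\Delta Z=\psi$, and let $\ul y\in X_h^-$ solve $(G\ul y,G\ul w)=(\psi,w)$ for all $\ul w\in X_h^-$. Testing with $(0,\mu)$ and $(w,0)$ shows that $G\ul y\in H(\mathrm{div},\Omega)$ and $\nabla\cdot G\ul y=-\psi$.

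Let $\bm s$ be the BDM interpolant of $\nabla Z$, which is defined because $\gamma>1/2$. It lies in $\bm V_h\cap H(\mathrm{div},\Omega)$ and satisfies $\nabla\cdot\bm s=P_{k-1}\Delta Z=-\psi$ and $\|\nabla Z-\bm s\|\le Ch^\gamma\|Z\|_{1+\gamma}$; see \cite{BBF}. The field $\bm s-G\ul y$ is divergence free. It is thus orthogonal to $\nabla Z$ and, by \eqref{G}, to $G\ul y$. Hence $\|\nabla Z-G\ul y\|\le\|\nabla Z-\bm s\|$. Since $P_0\bm\rho=0$, \eqref{ellreg} gives
\[
\|\psi\|^2=(G\ul y,G\ul\psi)=(\bm\rho,G\ul y-P_0\nabla Z)\le Ch^\gamma\|\bm\rho\|\,\|\psi\|.
\]
The same argument applies to $\partial_t\psi$, with $\partial_t\bm\rho$ in place of $\bm\rho$.
\end{proof}

Let $\ul\theta=\ul\eps^--\ul\psi$, and take $\ul w=\ul\theta$ in \eqref{main}. We estimate the term containing $\bm b$ by \eqref{m4}, and the other lower-order terms by \eqref{m2}. Using also \eqref{basic} and Lemma \ref{lem:psi}, we find
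\begin{align*}
\frac12\frac d{dt}\|\theta\|^2+\|G\ul\theta\|^2
&\le C\bigl(\|\partial_t\psi\|+\|\eps^-\|+h\|G\ul\eps\|+\|D_h\|+h^{k+2}\bigr)\|G\ul\theta\|\\
&\le C\bigl(\|\theta\|+\|D_h\|+h^{k+1+\gamma}\bigr)\|G\ul\theta\|.
\end{align*}
Since $\theta(0)=-\psi(0)$, the inequalities of Young and Gronwall bound $\|\theta(t)\|$ by the right-hand side of \eqref{super}. By Lemmas \ref{lem:perp} and \ref{lem:psi}, the same bound holds for $\eps=\theta+\psi+\eps^\perp$.

By \eqref{post}, $\|\nabla(u-u_h^\star)\|\le Ch^{k+1}+\|\bm q-\bm q_h\|$ and $P_0(u-u_h^\star)=P_0\eps$. The Poincar\'e inequality on each element gives $\|u-u_h^\star\|\le\|\eps\|+Ch^{k+2}$. This proves \eqref{super}.

Finally, if \eqref{Q} holds, then $\delta_h$ annihilates $\PP^{k+1}$ on every element. The Bramble--Hilbert lemma gives $\|\delta_hg\|\le Ch^{k+2}\|g\|_{k+2}$. We apply this to $F(U)$ and $U$ in \eqref{defect} and obtain $\|D_h\|\le Ch^{k+2}$. Theorem \ref{thm:super} is proved.

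\section{Proof of the lower bounds}\label{sec:lower}

In this section, $F=F(u)$ and $u$ are smooth, and the meshes are quasi-uniform. For small $h$, all results of Steps 6 and 7 apply, with $\bm b=0$ and $c=F'(u)$.

\subsection{Step 1: Reduction to a lower bound for $D_h$}

\begin{lemma}\label{lem:low}
Suppose that $\chi\in C_c^\infty(\Omega\times(0,T))$ and $c_1>0$ satisfy $|\int_0^T(D_h,\chi)|\ge c_1h^{k+1}$ for all small $h$. Then \eqref{lower} holds.
\end{lemma}

\begin{proof}
Take $\ul w=(P_{k-1}\chi,P_M\chi)$ in \eqref{main}, so that $G\ul w=P_k\nabla\chi$. Since $P_0\bm\rho=0$, we have $(\bm\rho,G\ul w)=O(h^{k+2})$. By \eqref{m3} and \eqref{basic}, $(G\ul\eps^-,G\ul w)=-(\eps^-,\Delta\chi)+O(h^{k+2})$. Integration in time gives
\[
\int_0^T(\eps^-,\chi^*)=-\int_0^T(D_h,\chi)+O(h^{k+2}),\qquad\chi^*=-\partial_t\chi-\Delta\chi+c\chi.
\]
Moreover, $(\eps^-,\chi^*)=(P_0\eps,\chi^*)+O(h^{k+2})$ by \eqref{basic}, and $P_0\eps=P_0(u-u_h)$. The Cauchy--Schwarz inequality now gives \eqref{lower}.
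\end{proof}

\subsection{Step 2: Interpolation at the vertices}

Let $k=1$, and let $K$ have vertices $v_0,\dots,v_d$ and barycenter $x_K$. Put $l(x)=\nabla u(x_K)\cdot(x-x_K)$. Taylor expansion in \eqref{defect} gives
\[
D_h|_K=\tfrac12F''(u(x_K))\,\delta_h(l^2)|_K+O(h^3).
\]
In barycentric coordinates, $\Ih(l^2)-l^2=\sum_{i<j}\lambda_i\lambda_j(l(v_i)-l(v_j))^2$. Therefore
\[
-\delta_h(l^2)|_K=\frac1{(d+1)(d+2)}\sum_{i<j}\bigl(l(v_i)-l(v_j)\bigr)^2\ge c_2h^2|\nabla u(x_K)|^2
\]
for some $c_2>0$. Choose a nonzero $\chi\ge0$ supported in a small space-time ball on which $F''(u)$ and $\nabla u$ do not vanish. Lemma \ref{lem:low} then proves part (a) of Theorem \ref{thm:lower}.

\subsection{Step 3: General nodes}

For general nodes, the contributions of neighboring elements may cancel. We construct periodic meshes on which they do not.

For a simplex $S$ with ordered vertices, let $\mathcal I_S$ be the interpolation operator on $S$, and put $\Lambda(S,p)=\int_S(p-\mathcal I_Sp)$ for $p\in\PP^{k+1}$. Pulling back to $\wh K$ shows that $\Lambda$ is continuous in the vertices, if we set it to zero on degenerate simplices. For $x\in S$, let $S_i(x)$ be obtained from $S$ by replacing the $i$th vertex by $x$.

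\begin{lemma}\label{lem:split}
If \eqref{Q} fails, then for every nondegenerate simplex $S$ there are an interior point $x$ and a vector $\bm a\in\mathbb R^d$ such that $p(y)=(\bm a\cdot y)^{k+1}$ satisfies
\[
\sum_{i=0}^d\Lambda(S_i(x),p)\ne\Lambda(S,p).
\]
\end{lemma}

\begin{proof}
Suppose that equality always holds for some $S$. The powers $(\bm a\cdot y)^{k+1}$ span the homogeneous polynomials of degree $k+1$, and $\Lambda$ vanishes on $\PP^k$. So equality holds for all $p\in\PP^{k+1}$. By affine invariance it holds for all simplices, and by continuity it holds for all $x$ in the closed simplex.

Barycentric subdivision is a finite sequence of such splittings, once degenerate pieces are discarded. Hence $\Lambda(\wh K,p)=\sum_{S'}\Lambda(S',p)$, where $S'$ runs through any iterated barycentric subdivision of $\wh K$, with suitable vertex orderings. The maximum-norm bound of $\mathcal I_{S'}$ does not depend on the shape of $S'$. Thus $|\Lambda(S',p)|\le C(p)|S'|\operatorname{diam}S'$. The diameters tend to zero, so $\Lambda(\wh K,p)=0$. This is \eqref{Q}, a contradiction.
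\end{proof}

Take the standard triangulation of the unit cube into $d!$ simplices, whose integer translates form a conforming mesh. Apply Lemma \ref{lem:split} to one of these simplices. Either before or after splitting it at $x$, the sum $\Lambda_0=\sum_S\Lambda(S,p)$ over the triangulation is nonzero. Fix a triangulation with $\Lambda_0\ne0$, and let $\Th$ consist of $n^d$ copies of it, scaled by $1/n$. The splitting point is interior, so these meshes are conforming. They are also quasi-uniform, with $h$ proportional to $1/n$. A translation changes $p$ by an element of $\PP^k$. Therefore every small cube $Q$ satisfies
\begin{equation}\label{cell}
\int_Q\delta_hp=n^{-d-k-1}\Lambda_0.
\end{equation}

Fix $x_0\in\Omega$, and put $s_0=\bm a\cdot x_0$. Choose $u_*$ with $F''(u_*)\ne0$, and set
\[
\varphi(s)=u_*+(s-s_0)+\beta(s-s_0)^k,\qquad\kappa=(F\circ\varphi)^{(k+1)}.
\]
The number $\kappa(s_0)$ is a polynomial in $\beta$ whose linear coefficient is $(k+1)!\,F''(u_*)$. We can thus fix $\beta$ with $\kappa(s_0)\ne0$. Let $u\in C_c^\infty(\Omega)$ be independent of time and equal to $\varphi(\bm a\cdot x)$ near $x_0$. Define $f$ and $u_0$ by \eqref{pde}.

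Near $x_0$, the function $u$ is a polynomial of degree at most $k$, so $\delta_hu=0$. On the elements there, Taylor expansion gives
\[
D_h|_K=\frac{\kappa(\bm a\cdot x_K)}{(k+1)!}\,\delta_hp|_K+O(h^{k+2}).
\]
For $\chi$ with spatial support near $x_0$, we sum over the small cubes and use \eqref{cell}:
\[
\int_0^T(D_h,\chi)=\frac{\Lambda_0\,n^{-k-1}}{(k+1)!}\int_0^T\!\!\int_\Omega\kappa(\bm a\cdot x)\,\chi\,dx\,dt+O(h^{k+2}).
\]
We can choose $\chi$ so that the double integral is nonzero. Lemma \ref{lem:low} proves part (b) of Theorem \ref{thm:lower}.

\section{Conclusion}

On quasi-uniform meshes in 2D and 3D, the Interpolatory HDG method converges optimally for every locally Lipschitz nonlinearity $F(\nabla u,u)$ and every degree $k\ge0$. For $k\ge1$, its superconvergence is decided by the location of the nodes. Nodes satisfying \eqref{Q} exist for all degrees, and they give the order $k+2$ on convex domains with $\dim\PP^k$ evaluations of $F$ per element.

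The results concern the semidiscrete method, and we have not tested them numerically. The proof of Theorem \ref{thm:nodes} gives no bound on the Lebesgue constants of the nodes. For computations of high degree, numerically optimized sets such as those in \cite{TWB,WV} are the natural candidates. We do not know whether quasi-uniformity can be removed from Theorem \ref{thm:opt}.

\appendix

\section{Nodes on the Tetrahedron for $k\ge3$}\label{app}

We finish the proof of Theorem \ref{thm:nodes}. We start from a rule that annihilates $\PP^{k+1}$ and perturb it into a small multiple of the integral. The use of openness and scaling is inspired by the bound of Blekherman and Teitler \cite{BT} on maximal ranks. Here we must also ensure that the nodes are unisolvent.

\subsection{The starting configuration}

Let $n_1=2$, $n_2=\lfloor(k+3)/2\rfloor$ and $n_3=\lceil(k+3)/2\rceil$. Let $S$ be an $n_1\times n_2\times n_3$ tensor grid in the interior of $\wh K$, with $N=2n_2n_3$ points. Let $\pi_i(x_i)$ be the monic polynomial of degree $n_i$ that vanishes at the grid coordinates in direction $i$. We take the two zeros of $\pi_1$ so close to each other that
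\begin{equation}\label{pos}
\int_{\wh K}\pi_1l^2>0\qquad\forall l\in\PP^1\setminus\{0\}.
\end{equation}
This is possible because the quadratic form is positive definite when the zeros coincide.

Let $\mathcal B$ be the span of the monomials $x^\alpha$ with $\alpha_i<n_i$ for all $i$. The grid $S$ is unisolvent for $\mathcal B$. Let $H(m)$ be the number of these monomials of degree at most $m$. Their largest degree is $k+2$. Direct counting and the symmetry $\alpha_i\mapsto n_i-1-\alpha_i$ give
\begin{equation}\label{H}
H(m)=(m+1)^2\quad(0\le m<n_2),\qquad H(k+1-m)=N-H(m).
\end{equation}
Consider the spaces
\begin{align*}
\mathcal W&=\{p\in\PP^{k+1}:\ p=0\text{ and }\nabla p=0\text{ on }S\},\\
\mathcal V&=\Bigl\{p\in\PP^k:\ p=0\text{ on }S,\ \int_{\wh K}pl=0\ \ \forall l\in\PP^1\Bigr\}.
\end{align*}
We claim that both have dimension at most $\ell-N$, where $\ell=\dim\PP^k$.

Suppose that $p=p_0+\sum_i\pi_ip_i$, with all $p_j\in\mathcal B$, vanishes on $S$ together with its gradient. Then $p_0=0$. On $S$ we then have $0=\partial_ip=\pi_i'p_i$, so $p_i=0$ as well. By \eqref{H} and $n_2\ge3$, the codimension of $\mathcal W$ in $\PP^{k+1}$ is therefore at least
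\begin{align*}
H(k+1)+\sum_{i=1}^3H(k+1-n_i)&=(N-1)+(N-9)+(n_3-1)^2+(n_2-1)^2\\
&=N+(k+1)(k+3)-8.
\end{align*}
Since $\dim\PP^{k+1}=\ell+(k+2)(k+3)/2$ and $k\ge3$, we get
\[
\dim\mathcal W\le\ell-N+8-\tfrac12k(k+3)\le\ell-N.
\]
In particular, $N\le\ell$.

The polynomials in $\PP^k$ that vanish on $S$ form a space of dimension at most $\ell-H(k)=\ell-N+4$. This space contains $\pi_1\PP^1$, because $k\ge3$. By \eqref{pos}, the four moment conditions in the definition of $\mathcal V$ are independent on it. Hence $\dim\mathcal V\le\ell-N$, and the claim is proved.

For a space of polynomials of dimension at most $m$, evaluation at $m$ points is injective for an open dense set of $m$-tuples. We can therefore choose a set $Y$ of $\ell-N$ further interior points such that no nonzero element of $\mathcal W$ or of $\mathcal V$ vanishes on $Y$.

\subsection{The perturbation}

For nodes $\xi=(\xi_j)_{j=1}^\ell$ and weights $\omega\in\mathbb R^\ell$, define a linear functional $\Phi(\xi,\omega)$ on $\PP^{k+1}$ by
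\[
\Phi(\xi,\omega)p=\sum_{j=1}^\ell\omega_jp(\xi_j).
\]
Let $\xi^0$ list the points of $S\cup Y$. Let $\omega^0$ equal $1/(\pi_1'\pi_2'\pi_3')$ on $S$ and zero on $Y$. Then $\Phi(\xi^0,\omega^0)$ is a tensor divided difference of total order $k+2$, so it is zero on $\PP^{k+1}$.

The range of the derivative of $\Phi$ at $(\xi^0,\omega^0)$ is spanned by the evaluations on $S\cup Y$ and the first derivatives on $S$. A polynomial annihilated by all of these belongs to $\mathcal W$ and vanishes on $Y$, so it is zero. The derivative is thus surjective. By the implicit function theorem, for small $\delta>0$ there are $(\xi^\delta,\omega^\delta)$, tending to $(\xi^0,\omega^0)$ as $\delta\to0$, with
\[
\Phi(\xi^\delta,\omega^\delta)p=\delta\int_{\wh K}p\qquad\forall p\in\PP^{k+1}.
\]
Hence the nodes $\xi^\delta$, which lie in $\wh K$ for small $\delta$, and the weights $\omega^\delta/\delta$ form a rule of degree $k+1$.

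Consider the linear map that sends $p\in\PP^k$ to its values at the nodes $\xi$ and its moments against $\PP^1$. By the choice of $Y$, it is injective for $\xi=\xi^0$. It is therefore injective for $\xi=\xi^\delta$ when $\delta$ is small. If $p\in\PP^k$ vanishes at the nodes $\xi^\delta$, then the rule gives $\int_{\wh K}pl=0$ for all $l\in\PP^1$, and so $p=0$. Thus the nodes are unisolvent and satisfy \eqref{Q}. Theorem \ref{thm:nodes} is proved.

\begin{thebibliography}{99}

\bibitem{BT} G.~Blekherman and Z.~Teitler. On maximum, typical and generic ranks. \emph{Math. Ann.}, 362:1021--1031, 2015.

\bibitem{BBF} D.~Boffi, F.~Brezzi, and M.~Fortin. \emph{Mixed Finite Element Methods and Applications}. Springer, 2013.

\bibitem{BS} S.~C. Brenner and L.~R. Scott. \emph{The Mathematical Theory of Finite Element Methods}. Springer, third edition, 2008.

\bibitem{CC} B.~Chabaud and B.~Cockburn. Uniform-in-time superconvergence of HDG methods for the heat equation. \emph{Math. Comp.}, 81:107--129, 2012.

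\bibitem{CLZ} C.~M. Chen, S.~Larsson, and N.~Y. Zhang. Error estimates of optimal order for finite element methods with interpolated coefficients for the nonlinear heat equation. \emph{IMA J. Numer. Anal.}, 9:507--524, 1989.

\bibitem{CCSZ1} G.~Chen, B.~Cockburn, J.~R. Singler, and Y.~Zhang. Superconvergent interpolatory HDG methods for reaction diffusion equations I: An HDG$_k$ method. \emph{J. Sci. Comput.}, 81:2188--2212, 2019. arXiv:1905.12055.

\bibitem{CCSZ2} G.~Chen, B.~Cockburn, J.~R. Singler, and Y.~Zhang. Superconvergent interpolatory HDG methods for reaction diffusion equations II: HHO-inspired methods. \emph{Commun. Appl. Math. Comput.}, 4, 2022. arXiv:2009.00704.

\bibitem{CLQ} H.~Chen, H.~Leng, and W.~Qiu. A unified analysis of maximum-norm estimates for a class of HDG methods for parabolic problem in polyhedral domains. arXiv:2608.07096, 2026.

\bibitem{CGMS} I.~Christie, D.~F. Griffiths, A.~R. Mitchell, and J.~M. Sanz-Serna. Product approximation for nonlinear problems in the finite element method. \emph{IMA J. Numer. Anal.}, 1:253--266, 1981.

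\bibitem{Ciarlet} P.~G. Ciarlet. \emph{The Finite Element Method for Elliptic Problems}. North-Holland, 1978.

\bibitem{CGL} B.~Cockburn, J.~Gopalakrishnan, and R.~Lazarov. Unified hybridization of discontinuous Galerkin, mixed, and continuous Galerkin methods for second order elliptic problems. \emph{SIAM J. Numer. Anal.}, 47:1319--1365, 2009.

\bibitem{CGS} B.~Cockburn, J.~Gopalakrishnan, and F.-J. Sayas. A projection-based error analysis of HDG methods. \emph{Math. Comp.}, 79:1351--1367, 2010.

\bibitem{CSZ} B.~Cockburn, J.~R. Singler, and Y.~Zhang. Interpolatory HDG method for parabolic semilinear PDEs. \emph{J. Sci. Comput.}, 79, 2019. arXiv:1811.09667.

\bibitem{Dauge} M.~Dauge. \emph{Elliptic Boundary Value Problems on Corner Domains}. Lecture Notes in Mathematics 1341, Springer, 1988.

\bibitem{DD} J.~Douglas, Jr. and T.~Dupont. The effect of interpolating the coefficients in nonlinear parabolic Galerkin procedures. \emph{Math. Comp.}, 29:360--389, 1975.

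\bibitem{ES} H.~Egger and J.~Sch\"oberl. A hybrid mixed discontinuous Galerkin finite-element method for convection-diffusion problems. \emph{IMA J. Numer. Anal.}, 30:1206--1234, 2010.

\bibitem{Grisvard} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem{GPY} S.~Gupta, A.~K. Pani, and S.~Yadav. On two conservative HDG schemes for nonlinear Klein-Gordon equation. arXiv:2411.15572, 2024.

\bibitem{HMS} P.~C. Hammer, O.~J. Marlowe, and A.~H. Stroud. Numerical integration over simplexes and cones. \emph{Math. Tables Aids Comput.}, 10:130--137, 1956.

\bibitem{HS} P.~C. Hammer and A.~H. Stroud. Numerical integration over simplexes. \emph{Math. Tables Aids Comput.}, 10:137--139, 1956.

\bibitem{KP} O.~A. Karakashian and F.~Pascal. A posteriori error estimates for a discontinuous Galerkin approximation of second-order elliptic problems. \emph{SIAM J. Numer. Anal.}, 41:2374--2399, 2003.

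\bibitem{LZ} H.~Li and X.~Zhang. Superconvergence of $C^0$-$Q^k$ finite element method for elliptic equations with approximated coefficients. \emph{J. Sci. Comput.}, 82, 2020.

\bibitem{Stenberg} R.~Stenberg. Postprocessing schemes for some mixed finite elements. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.}, 25:151--167, 1991.

\bibitem{TWB} M.~A. Taylor, B.~A. Wingate, and L.~P. Bos. A cardinal function algorithm for computing multivariate quadrature points. \emph{SIAM J. Numer. Anal.}, 45:193--205, 2007.

\bibitem{WV} F.~D. Witherden and P.~E. Vincent. An analysis of solution point coordinates for flux reconstruction schemes on triangular elements. \emph{J. Sci. Comput.}, 61:398--423, 2014.

\bibitem{XC} Z.~Xiong and C.~Chen. Superconvergence of triangular quadratic finite element with interpolated coefficients for semilinear parabolic equation. \emph{Appl. Math. Comput.}, 184:901--907, 2007.

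\end{thebibliography}

\end{document}
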